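\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[A positive deformation of the energy]{A positive two-parameter deformation\\ of the energy in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\wt{{\rm wt}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\VV{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
On a tensor product of type $A$ column crystals, the generating function of the energy is a Macdonald polynomial at $t=0$. We study a deformation of this generating function that depends on $t$ and on one spectral parameter for each column. We prove that it is Schur positive, for all column heights and all positive $q$ and $t\ne1$, when the spectral parameters lie on the unit circle. Equivalently, the normalized coefficients of the Macdonald difference operator attached to any Schur function are positive on the unit torus. The proof expresses these coefficients as sums of squares in the polynomial representation of the Hecke algebra.
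\end{abstract}

\maketitle

\section{Introduction}

The energy function $D$ grades tensor products of Kirillov--Reshetikhin (KR) crystals. It is constant on classical components, so its generating function is a positive sum of irreducible characters. In type $A$, Nakayashiki and Yamada \cite{NY} identified it with the charge of Lascoux and Sch\"utzenberger \cite{LaS}. Lenart and Schilling \cite{LS} proved that, in types $A$ and $C$, it is the negative of the charge coming from the Ram--Yip formula for Macdonald polynomials. In type $A_{N-1}^{(1)}$, if $r=(r_1\ge\cdots\ge r_m)$ is the conjugate of $\mu$ and $B=B^{r_1,1}\otimes\cdots\otimes B^{r_m,1}$, this gives
\begin{equation}\label{eq.PX}
 P_\mu(X;q,0)=\sum_{b\in B}q^{-D(b)}X^{\wt(b)}=\sum_\lambda K_{\lambda r}(q)\,s_{\lambda'}(X),
\end{equation}
where $K_{\lambda r}(q)$ is the Kostka--Foulkes polynomial. The first equality was extended to all untwisted types in \cite{LNSSS}. Analogues of the second one in other classical types are given in \cite{CKL,GILL}.

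It is natural to ask how much of the positivity in \eqref{eq.PX} survives when $t\ne0$. One answer is to apply a plethystic substitution. This leads to the $(q,t)$-Kostka polynomials, for which a tableau formula was recently announced \cite{qtK}, but it loses the crystal $B$. Without the substitution, $P_\mu(X;q,t)$ is not Schur positive in general. Haglund conjectured that its integral form at $t=q^k$, divided by $(1-q)^{|\mu|}$, is Schur positive for every positive integer $k$; see \cite{HKOY} for the statement and \cite{AH,Bh,Yoo} for special cases. A different two-parameter extension of charge is studied in \cite{BDHT}.

In this paper we keep $B$, and use a freedom that disappears at $t=0$: each tensor factor carries a spectral parameter $z_j$. In Section~\ref{section.weight} we attach to each $b\in B$ a weight $\omega(b)$, which is an explicit product over pairs of columns. The resulting generating function is symmetric in $X$, and we write
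\begin{equation}\label{eq.F}
 F_r(X;q,t,z)=\sum_{b\in B}\omega(b)\,X^{\wt(b)}=\sum_\lambda Z_{\lambda r}(q,t,z)\,s_{\lambda'}(X).
\end{equation}
When $|z_j|=1$ the weights $\omega(b)$ are complex numbers, and they may have poles. Our aim is to show that the Schur coefficients are nevertheless positive. Set $e=\sum_{j<l}\min(r_j,r_l)$, and let $\VV$ be the multiset
\begin{equation}\label{eq.V}
 \VV=\bigl\{\,t^{\,|r_j-r_l|/2+s}\,z_l/z_j \;\bigm|\; 1\le j,l\le m,\ \ 0\le s<\min(r_j,r_l)\,\bigr\}.
\end{equation}

\begin{theorem}\label{theorem.main}
Let $0<t<1$ and $|z_1|=\cdots=|z_m|=1$. For all $r$ and $\lambda$, the rational function $Z_{\lambda r}$ is regular at $z$, and
\begin{equation}\label{eq.series}
 \frac{q^{e}\,Z_{\lambda r}(q,t,z)}{\prod_{v\in\VV}(1-qv)}
\end{equation}
is a power series in $q$ with nonnegative real coefficients. Moreover, $Z_{\lambda r}(q,t,z)>0$ for every $q>0$ if the Kostka number $K_{\lambda r}$ is nonzero, and $Z_{\lambda r}=0$ otherwise.
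\end{theorem}

The next result explains in which sense $F_r$ deforms the energy.

\begin{theorem}\label{theorem.energy}
Let $r$ be the conjugate of $\mu$.
\begin{enumerate}
\item\label{i.mac} At $z_j=q^{-j}t^{r_j/2}$ we have $F_r(X;q,t,z)=P_\mu(X;q,t)$.
\item\label{i.lim} For all $q>0$ and $z\in(\C^\times)^m$ we have
\[
 \lim_{t\to0^+}F_r(X;q,t,z)=\sum_{b\in B}q^{-D(b)}X^{\wt(b)}.
\]
\end{enumerate}
\end{theorem}

The functions $Z_{\lambda r}$ also have a meaning that does not involve crystals. Let $M_\lambda$ be the Macdonald difference operator in $x_1,\ldots,x_m$ whose eigenvalues are given by the Schur function $s_\lambda$, with shift $t$ and coupling $q$. Let $\Gamma^\nu$ be the shift $x\mapsto t^\nu x$, and let $A_\nu(x)$ be the explicit product \eqref{eq.Anu}, which is the coefficient of $\Gamma^\nu$ in $M_\lambda$ when $\nu$ is a permutation of $\lambda$.

\begin{corollary}\label{corollary.operators}
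We have
\[
 M_\lambda=\sum_\nu A_\nu(x)\,Z_{\lambda\nu}(q,t,t^{\nu/2}x)\,\Gamma^\nu ,
\]
summed over the weights $\nu$ of the irreducible $GL_m$-module of highest weight $\lambda$. For all $q,t>0$ with $t\ne1$, each function $Z_{\lambda\nu}(q,t,\cdot)$ in this sum is strictly positive on the unit torus.
\end{corollary}

Let us say what is new and what is not. Sums such as \eqref{eq.F} are familiar. They appear in the commutative shuffle algebra of \cite{FHHSY}, as $qq$-characters \cite{Nek}, as lattice partition functions \cite{GG}, and in the study of monopole bubbling \cite{IOT}. Theorem~\ref{theorem.energy}\eqref{i.mac} is a reformulation of Macdonald's Pieri rule. The main contribution is Theorem~\ref{theorem.main}, which to our knowledge has not been observed before. It places no restriction on the shapes or on $q$. On the other hand, it does not prove Haglund's conjecture. That conjecture concerns the same rational functions, but at the point in Theorem~\ref{theorem.energy}\eqref{i.mac}, which is not on the unit torus.

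The idea of the proof is borrowed from Rankin--Selberg theory \cite{JPSS}, where the zeta integral pairing a unitary representation with its contragredient is the integral of a square. The denominator in \eqref{eq.series} is the inverse of the $L$-factor of such a pair, for a representation induced from Steinberg representations. We use no $p$-adic theory, however. The argument takes place in the polynomial representation of the Hecke algebra, and rests on the Hall--Littlewood case of the kernel of Mimachi and Noumi \cite{MN}; see also \cite{BHMPS}.

In Section~\ref{section.weight} we define the weight $\omega$. In Section~\ref{section.operators} we relate it to Macdonald operators and polynomials. Section~\ref{section.hecke} constructs two positive forms and a trace on the Hecke algebra. We compute this trace in Section~\ref{section.positivity} and deduce Theorem~\ref{theorem.main}. The limit $t\to0$ is taken in Section~\ref{section.energy}, and Section~\ref{section.outlook} lists some open problems.

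\section{Crystals and the deformed weight}\label{section.weight}

\subsection{Column crystals}
Let $[N]=\{1,\ldots,N\}$. The vertices of the KR crystal $B^{k,1}$ of type $A_{N-1}^{(1)}$ are columns, which we view as $k$-element subsets of $[N]$. For $r=(r_1,\ldots,r_m)$, we write the elements of $B=B^{r_1,1}\otimes\cdots\otimes B^{r_m,1}$ as $b=b_1\otimes\cdots\otimes b_m$, and we set $X^{\wt(b)}=\prod_j\prod_{i\in b_j}X_i$. Except when $D$ or $\mu$ is mentioned, we allow any $r_j\in\{0,\ldots,N\}$, in any order. The energy $D$ is normalized as in \cite{LS}, and \eqref{eq.PX} is the only fact about it that we use.

\subsection{The walk of a pair of columns}
Two columns $c$ and $c'$ determine a walk on $\Z$,
\[
 h_i=|c\cap[i]|-|c'\cap[i]|\qquad(0\le i\le N),
\]
which goes from $0$ to $d=|c|-|c'|$. A letter $i\in c\setminus c'$ is an \emph{up step}, and a letter $i\in c'\setminus c$ is a \emph{down step}. The \emph{level} of the step $i$ is $\max(h_{i-1},h_i)$. At each level $h$ we match as many up steps as possible with down steps, and denote the number of matched pairs by $n_h(c,c')$.

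The unmatched steps have levels that depend only on $d$. If $d\ge0$, there is one unmatched up step at each level $1,\ldots,d$. If $d<0$, there is one unmatched down step at each level $0,-1,\ldots,d+1$. It follows that
\begin{equation}\label{eq.count}
 |c\cap c'|+\sum_h n_h(c,c')=\min(|c|,|c'|).
\end{equation}

\subsection{The weight}
Let
\[
 \varphi(u)=\frac{(1-qu)(1-tu/q)}{(1-u)(1-tu)} .
\]

\begin{definition}\label{definition.weight}
The weight of $b\in B$ is
\[
 \omega(b)=\prod_{1\le j<l\le m}\ \prod_{h\in\Z}\varphi\bigl(t^{\,h-1-(r_j-r_l)/2}\,z_j/z_l\bigr)^{n_h(b_j,b_l)} .
\]
\end{definition}

The following properties are immediate from the formula for $\varphi$.

\begin{lemma}\label{lemma.symmetry}
The weight $\omega(b)$ is a Laurent polynomial in $q$. It is invariant under $q\mapsto t/q$ and under $(q,t,z)\mapsto(q^{-1},t^{-1},z^{-1})$. It equals $1$ when $q=t$.
\end{lemma}

\begin{example}
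For $c=\{1,2,5\}$ and $c'=\{3,4\}$, the walk is $0,1,2,1,0,1$. Hence $n_1=n_2=1$, and
\[
 \omega(c\otimes c')=\varphi(t^{-1/2}z_1/z_2)\,\varphi(t^{1/2}z_1/z_2).
\]
\end{example}

\begin{example}\label{example.hook}
Let $r=(k,1)$ and $\zeta=z_1/z_2$. Then $F_r=s_{(2,1^{k-1})}+Z\,s_{(1^{k+1})}$, and the coefficient of $X_1\cdots X_{k+1}$ is
\[
 k+Z=\sum_{h=0}^k\varphi\bigl(t^{\,h-(k+1)/2}\zeta\bigr).
\]
The sum telescopes, because
\[
 \varphi(u)=1+\frac{(1-q)(1-t/q)}{1-t}\left(\frac1{1-u}-\frac1{1-tu}\right).
\]
We obtain
\[
 Z=1-\frac{(1-q)(1-t/q)(1+t+\cdots+t^k)}{(1-t^{(k+1)/2}\zeta)(1-t^{(k+1)/2}/\zeta)} .
\]
This tends to $q$ as $t\to0$. At $\zeta=qt^{(k-1)/2}$ it equals $(q-t)(1+t+\cdots+t^{k-1})/(1-qt^k)$, which is negative for $0<q<t<1$. So the hypothesis $|z_j|=1$ cannot be dropped from Theorem~\ref{theorem.main}.
\end{example}

\section{Macdonald operators}\label{section.operators}

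In this section $q$ and $t$ are indeterminates. Their roles in the difference operators are opposite to those in \cite{Mac}.

\subsection{The coefficients}
We identify a subset $I\subseteq[m]$ with its indicator vector, and set
\[
 A_I(x)=q^{\binom{|I|}2}\prod_{j\in I,\ l\notin I}\frac{qx_j-x_l}{x_j-x_l},\qquad
 M(u)=\sum_{I\subseteq[m]}u^{|I|}A_I(x)\,\Gamma^I .
\]
Let $\delta=(m-1,\ldots,1,0)$. By \cite[VI.3--4]{Mac}, the coefficients of $M(u)$ commute, and the coefficient of $u^k$ acts on $P_\kappa(x;t,q)$ by the scalar $e_k(t^\kappa q^\delta)$. For a partition $\lambda$ with at most $m$ parts, we define $M_\lambda$ by substituting these coefficients for $e_1,\ldots,e_m$ in $s_\lambda$. The dual Cauchy identity gives
\begin{equation}\label{eq.dualCauchy}
 M(X_1)\cdots M(X_N)=\sum_\lambda s_{\lambda'}(X)\,M_\lambda .
\end{equation}
We extend the notation $A_I$ to all $r\in\Z_{\ge0}^m$ by
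\begin{equation}\label{eq.Anu}
 A_r(x)=\prod_{j<l}q^{\min(r_j,r_l)}\prod_{j,l\,:\,r_j>r_l}\ \prod_{s=0}^{r_j-r_l-1}\frac{1-qt^sx_j/x_l}{1-t^sx_j/x_l}.
\end{equation}

\begin{proposition}\label{proposition.operators}
The function $F_r$ is symmetric in $X$. The coefficient of $\Gamma^r$ in $M_\lambda$ is $A_r(x)\,Z_{\lambda r}(q,t,t^{r/2}x)$, provided that $N\ge\lambda_1$. In particular, $Z_{\lambda r}$ does not depend on $N$.
\end{proposition}

\begin{proof}
Elements $b\in B$ correspond to sequences $(I_1,\ldots,I_N)$ with sum $r$, via $I_i=\{j\mid i\in b_j\}$. The coefficient of $\Gamma^r$ on the left of \eqref{eq.dualCauchy} is therefore
\[
 \sum_{b\in B}X^{\wt(b)}\prod_{i=1}^N A_{I_i}\bigl(t^{I_1+\cdots+I_{i-1}}x\bigr).
\]
We collect the factors that belong to a pair $j<l$. A letter in $b_j\cap b_l$ contributes $q$. With $u=t^{h-1}x_j/x_l$, an up step of level $h$ in the walk of $(b_j,b_l)$ contributes $(1-qu)/(1-u)$, and a down step of level $h$ contributes $(q-tu)/(1-tu)$. So a matched pair contributes $q\varphi(u)$. By \eqref{eq.count}, the powers of $q$ and the unmatched steps together give $A_r(x)$. Hence the coefficient is $A_r(x)F_r(X;q,t,t^{r/2}x)$, and both claims follow from \eqref{eq.dualCauchy}.
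\end{proof}

\subsection{Macdonald polynomials}

\begin{proof}[Proof of Theorem~{\rm\ref{theorem.energy}}\eqref{i.mac}]
Write $M_\lambda=\sum_\nu c_{\lambda\nu}(x)\Gamma^\nu$. If $\eta$ is a partition and $\eta+I$ is not, then $\eta_j=\eta_{j+1}$ for some $j\notin I$ with $j+1\in I$, so $A_I(t^\eta q^\delta)=0$. Hence $c_{\lambda\nu}(q^\delta)=0$ unless $\nu$ is a partition.

Put $\widetilde P_\kappa(x)=P_\kappa(x;t,q)/P_\kappa(q^\delta;t,q)$. We evaluate $M_\lambda\widetilde P_\kappa=s_\lambda(t^\kappa q^\delta)\widetilde P_\kappa$ at $x=q^\delta$, and use the symmetry $\widetilde P_\kappa(t^\nu q^\delta)=\widetilde P_\nu(t^\kappa q^\delta)$ from \cite[VI (6.6)]{Mac}. Since $\kappa$ is arbitrary, we obtain
\[
 s_\lambda=\sum_\nu c_{\lambda\nu}(q^\delta)\,\widetilde P_\nu .
\]
By unitriangularity, the coefficient of $P_r(x;t,q)$ in $s_\lambda$ is $c_{\lambda r}(q^\delta)/c_{rr}(q^\delta)$.

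The highest monomial of $F_r$ is $X^\mu$. It comes only from $b_j=[r_j]$, which has weight $1$, so $Z_{rr}=1$. By Proposition~\ref{proposition.operators}, the coefficient of $P_r(x;t,q)$ in $s_\lambda$ is thus $Z_{\lambda r}(q,t,t^{r/2}q^\delta)$. We now compare the coefficients of $P_r(x;t,q)$ in the identity \cite[VI (5.4)]{Mac}
\[
 \sum_\mu P_\mu(X;q,t)\,P_{\mu'}(x;t,q)=\prod_{i,j}(1+X_ix_j)=\sum_\lambda s_{\lambda'}(X)\,s_\lambda(x).
\]
This gives the result, as $F_r$ depends only on the ratios of the $z_j$.
\end{proof}

\section{A trace on the Hecke algebra}\label{section.hecke}

The lemmas in this section are variants of known facts about nonsymmetric Hall--Littlewood polynomials and unitary induction. We prove them in the form that we need.

\subsection{Hecke algebra generalities}
Fix $n\ge1$ and a real number $\tau>1$. The symmetric group $S_n$ has simple reflections $s_i$, length function $\ell$, and longest element $w_0$. The Hecke algebra $\HH$ has basis $T_w$ and quadratic relations $(T_i-\tau)(T_i+1)=0$. It acts on $\PP=\R[y_1^{\pm1},\ldots,y_n^{\pm1}]$ by the Demazure--Lusztig operators
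\begin{equation}\label{eq.T}
 T_if=\tau f+\frac{\tau y_i-y_{i+1}}{y_i-y_{i+1}}\,(s_if-f).
\end{equation}
Note that $T_if=\tau f$ if and only if $s_if=f$. The space $\PP_d$ of homogeneous polynomials of degree $d$ is stable under $\HH$.

Let $(\iota f)(y)=f(y_n^{-1},\ldots,y_1^{-1})$. Then $\iota T_i=T_{n-i}\iota$, so $\iota$ commutes with $T_{w_0}$, and the operators $T_{w_0}^{\pm1}\iota$ commute with $\HH$. We also define
\[
 \Sym(f)=\sum_{w\in S_n}w\Bigl(f\prod_{i<j}\frac{y_i-\tau y_j}{y_i-y_j}\Bigr),\qquad
 \Delta=\prod_{i<j}\frac{1-y_i/y_j}{1-\tau y_i/y_j}.
\]
Here $\Sym(f)$ is a Laurent polynomial, and $\Delta$ is expanded as a power series in the $y_i/y_j$ with $i<j$. We write $\CT$ for the constant term.

\begin{lemma}\label{lemma.adjoint}
Each $T_i$ is self-adjoint for the bilinear forms $\Sym(fg)$ and $\CT(fg\Delta)$.
\end{lemma}

\begin{proof}
By \eqref{eq.T}, $(T_if)g-f(T_ig)=(\tau y_i-y_{i+1})p$, where $p\in\PP$ is $s_i$-invariant. Multiplying this by $\Delta$, or by the product in the definition of $\Sym$, gives an expression that changes sign under $s_i$.
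\end{proof}

\subsection{Two positive forms}
For $f,g\in\PP$ we set
\[
 [f,g]=\CT\bigl(f\cdot(T_{w_0}^{-1}\iota g)\cdot\Delta\bigr)\in\R,\qquad
 \beta(f,g)=\Sym\bigl(f\cdot T_{w_0}^{-1}\iota g\bigr)\in\PP .
\]
By Lemma~\ref{lemma.adjoint}, each $T_i$ is self-adjoint for both forms. The first form is symmetric, because $\iota$ preserves $\Delta$ and constant terms.

\begin{lemma}\label{lemma.bracket}
The form $[\cdot,\cdot]$ is positive definite on $\PP_d$.
\end{lemma}

\begin{proof}
Let $\eta$ be a partition of $d$ with at most $n$ parts, let $W_\eta$ be its stabilizer, and let $W^\eta$ be the set of minimal representatives of $S_n/W_\eta$. By \eqref{eq.T}, the exponents occurring in $T_iy^\kappa$ lie on the segment from $\kappa$ to $s_i\kappa$. If $\kappa_i>\kappa_{i+1}$, then $T_iy^\kappa$ is $y^{s_i\kappa}$ plus terms from the interior of this segment. So for $w\in W^\eta$, the polynomial $T_wy^\eta$ is $y^{w\eta}$ plus monomials whose sorted exponents are strictly below $\eta$ in dominance order. Therefore these polynomials form a basis of $\HH y^\eta$, and $\PP_d=\bigoplus_\eta\HH y^\eta$.

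For $h\in\HH$ and a second partition $\xi$, the number $[hy^\eta,y^\xi]$ is the coefficient of $y^{w_0\xi}$ in $(T_{w_0}^{-1}hy^\eta)\Delta$. Every exponent in this series dominates $w_0\eta$. So the coefficient vanishes unless $\xi\le\eta$. By symmetry and self-adjointness, distinct summands $\HH y^\eta$ are orthogonal.

For $\xi=\eta$ only the constant term of $\Delta$ contributes. Thus $[T_wy^\eta,y^\eta]$ is the coefficient of $y^{w_0\eta}$ in
\[
 T_{w_0}^{-1}T_w\,y^\eta=T_{w^{-1}w_0}^{-1}\,y^\eta .
\]
Recall that $T_v^{-1}$ equals $\tau^{-\ell(v)}T_{v^{-1}}$ plus terms that are lower in Bruhat order. Also, $y^{w_0\eta}$ occurs in $T_uy^\eta$ only if $u\in w_0W_\eta$. Such an element $u$ satisfies $u\le w_0w$ only if $w\in W_\eta$. So for $w\in W^\eta$ the coefficient is zero unless $w=1$. For $w=1$, write $T_{w_0}=T_{w_\eta}T_v$, where $w_\eta$ is the longest element of $W_\eta$. Then $v^{-1}$ is the minimal element of $w_0W_\eta$, and the coefficient is $\tau^{-\ell(w_\eta)-\ell(v)}=\tau^{-\ell(w_0)}$.

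A bilinear form on $\HH y^\eta$ for which the $T_i$ are self-adjoint is determined by its values against $y^\eta$. The form for which the $T_wy^\eta$, $w\in W^\eta$, are orthogonal with squared norms $\tau^{\ell(w)-\ell(w_0)}$ has this property, and it has the values just computed. Hence it coincides with $[\cdot,\cdot]$.
\end{proof}

To study $\beta$, we introduce
\[
 (f,g)=\sum_{w\in S_n}\tau^{-\ell(w)}\,(T_wf)(y)\,(T_wg)(y^{-1})\in\PP .
\]

\begin{lemma}\label{lemma.beta}
We have $\beta(f,g)=\tau^{\ell(w_0)}\bigl(T_{w_0}^{-1}f,\,T_{w_0}^{-1}g\bigr)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma.adjoint}, it suffices to show that
\[
 \Psi(f,g)=\tau^{\ell(w_0)}(f,g)-\Sym(f\cdot T_{w_0}\iota g)
\]
vanishes. Grouping the terms $w$ and $ws_i$ shows that $T_i$ is self-adjoint for $(\cdot,\cdot)$, and therefore for $\Psi$. We can write $\Psi(f,g)=\sum_{u\in S_n}\psi_u(g)\,uf$ with rational functions $\psi_u(g)$. These are unique, by the linear independence of field automorphisms.

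In each of the two terms of $\Psi$, the coefficient of $w_0f$ is
\[
 \prod_{i<j}\frac{\tau y_i-y_j}{y_i-y_j}\cdot(T_{w_0}g)(y^{-1}).
\]
Hence $\psi_{w_0}=0$. Suppose that $\Psi\ne0$. Take $u$ of maximal length with $\psi_u\ne0$, and choose $i$ with $\ell(us_i)>\ell(u)$. The coefficient of $us_if$ in $\Psi(T_if,g)$ is a nonzero multiple of $\psi_u(g)$. In $\Psi(f,T_ig)$ it is $\psi_{us_i}(T_ig)=0$. This is a contradiction.
\end{proof}

Now let $r_1,\ldots,r_m$ be positive integers with sum $n$. For $z\in(\C^\times)^m$, let $y(z)\in(\C^\times)^n$ be the concatenation of the $m$ strings
\begin{equation}\label{eq.strings}
 \bigl(\xi_j,\ \tau\xi_j,\ \ldots,\ \tau^{r_j-1}\xi_j\bigr),\qquad \xi_j=\tau^{-(r_j-1)/2}z_j^{-1}.
\end{equation}
The next lemma is where the hypothesis $|z_j|=1$ produces squares.

\begin{lemma}\label{lemma.unitary}
If $|z_j|=1$ for all $j$, then the sesquilinear extension of $\beta(\cdot,\cdot)(y(z))$ to $\PP\otimes\C$ is Hermitian and positive semidefinite.
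\end{lemma}

\begin{proof}
Put $y=y(z)$ and $W_r=S_{r_1}\times\cdots\times S_{r_m}$. By \eqref{eq.T} and \eqref{eq.strings}, we have $(T_uf)(y)=\tau^{\ell(u)}f(y)$ for $u\in W_r$. Let $U=\sum_{u\in W_r}T_u$, and let $v$ run over the minimal representatives of $W_r\backslash S_n$. Then
\[
 (f,g)(y)=\sum_v\tau^{-\ell(v)}\,(T_vf)(y)\,(UT_vg)(y^{-1}).
\]
The Laurent polynomial $UT_vg$ is $W_r$-invariant, since $T_iU=\tau U$ for $s_i\in W_r$. Reversing each string turns $y^{-1}$ into the complex conjugate $\bar y$. So, for $f,g\in\PP$,
\[
 (f,g)(y)=\Bigl(\sum_{u\in W_r}\tau^{\ell(u)}\Bigr)\sum_v\tau^{-\ell(v)}\,(T_vf)(y)\,\overline{(T_vg)(y)} .
\]
The claim now follows from Lemma~\ref{lemma.beta}.
\end{proof}

\subsection{The kernel and the trace}
Consider the power series in $u_1,\ldots,u_n$
\[
 \Omega(u,y)=\frac{\prod_{i<j}(1-\tau u_i/y_j)}{\prod_{i\le j}(1-u_i/y_j)} .
\]

\begin{lemma}\label{lemma.kernel}
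Let $\{f_k\}$ be an orthonormal basis of $\PP_d$ for $[\cdot,\cdot]$. The part of $\Omega$ of degree $d$ in $u$ is $\sum_kf_k(u)\,(T_{w_0}^{-1}\iota f_k)(y)$.
\end{lemma}

\begin{proof}
We claim that $\CT_y\bigl(f(y)\,\Omega(u,y)\,\Delta\bigr)=f(u)$ for every polynomial $f$. Apart from $(1-u_1/y_1)^{-1}$, all factors involve only nonnegative powers of $y_1$. So taking the constant term in $y_1$ substitutes $y_1=u_1$ in them. The factors of $\Delta$ with $i=1$ then cancel the remaining factors of $\Omega$ with $i=1$, and the claim follows by induction on $n$.

The part of $\Omega$ of degree $d$ in $u$ is a homogeneous polynomial of degree $d$ in the $y_j^{-1}$. Hence it can be written as $\sum_kg_k(u)(T_{w_0}^{-1}\iota f_k)(y)$. Applying the claim to $f_k$ gives $g_k=f_k$.
\end{proof}

For $h\in\HH$, let $h$ act on $\Omega$ in the variables $u$, and define
\[
 \Theta(h)=\Sym\bigl((h\Omega)(qy,y)\bigr)\in\PP[[q]].
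\]
The algebra $\HH$ is split semisimple. We label its irreducible characters $\chi^\lambda$ as for $S_n$, so that $\chi^{(n)}(T_i)=\tau$.

\begin{proposition}\label{proposition.trace}
If $|z_j|=1$ for all $j$, then there are power series $k_\lambda(q)$ with nonnegative real coefficients such that
\[
 \Theta(h)(y(z))=\sum_{\lambda\vdash n}k_\lambda(q)\,\chi^\lambda(h)\qquad\text{for all }h\in\HH .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma.bracket}, the form $[\cdot,\cdot]$ makes $\PP_d\otimes\C$ a Hilbert space. By Lemma~\ref{lemma.unitary}, there is a positive semidefinite operator $G_d$ on it with $\beta(f,g)(y(z))=[G_df,g]$. This operator commutes with $\HH$, since the $T_i$ are self-adjoint for both forms. By Lemma~\ref{lemma.kernel}, the coefficient of $q^d$ in $\Theta(h)(y(z))$ is
\[
 \sum_k\beta(hf_k,f_k)(y(z))=\Tr(G_dh).
\]
By Schur's lemma this equals $\sum_\lambda k_{\lambda,d}\,\chi^\lambda(h)$, where $k_{\lambda,d}\,\chi^\lambda(1)$ is the trace of $G_d$ on the $\lambda$-isotypic component. Hence $k_{\lambda,d}\ge0$.
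\end{proof}

\section{Positivity}\label{section.positivity}

We now evaluate $\Theta$ on antisymmetrizers and recognize the result as $F_r$.

\subsection{The trace of an antisymmetrizer}
Let $\alpha\in\Z_{\ge0}^N$ have sum $n$. It cuts $[n]$ into consecutive blocks of sizes $\alpha_i$. Let $\varepsilon_\alpha$ be the idempotent of the corresponding parabolic subalgebra for the character $T_i\mapsto-1$. As for $S_n$, we have
\begin{equation}\label{eq.kostka}
 \chi^\lambda(\varepsilon_\alpha)=K_{\lambda'\alpha},
\end{equation}
because restriction multiplicities do not depend on $\tau>0$ \cite[Chapter 9]{GP}. The operator $\varepsilon_\alpha$ is a product over the blocks. By \cite[Section 5.5]{Mac2}, on the variables $u_1,\ldots,u_k$ of one block it is
\begin{equation}\label{eq.antisym}
 \frac1{[k]_\tau!}\prod_{i<j}\frac{\tau u_i-u_j}{u_i-u_j}\sum_{w\in S_k}\sgn(w)\,w,
 \qquad\text{where }[k]_\tau!=\prod_{i=1}^k\frac{1-\tau^i}{1-\tau}.
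\end{equation}

\begin{proposition}\label{proposition.colorings}
We have
\begin{equation}\label{eq.colorings}
\begin{split}
 \Theta(\varepsilon_\alpha)=q^{\sum_i\binom{\alpha_i}2}\sum_c\;
 &\frac{\prod_{c(a)<c(a')}(1-q\tau y_a/y_{a'})}{\prod_{c(a)\le c(a')}(1-qy_a/y_{a'})}\\
 &\times\frac{\prod_{c(a)\le c(a'),\ a\ne a'}(1-\tau y_{a'}/y_a)}{\prod_{c(a)<c(a')}(1-y_{a'}/y_a)} .
\end{split}
\end{equation}
The sum is over the maps $c:[n]\to[N]$ with $|c^{-1}(i)|=\alpha_i$, and the products are over ordered pairs $(a,a')\in[n]^2$.
\end{proposition}

\begin{proof}
We first show that
\[
 \sum_{w\in S_k}\sgn(w)\prod_{i<j}\Bigl(1-\frac{\tau u_{w(i)}}{y_j}\Bigr)\Bigl(1-\frac{u_{w(j)}}{y_i}\Bigr)
 =\prod_{i<j}(u_i-u_j)\Bigl(\frac1{y_i}-\frac{\tau}{y_j}\Bigr).
\]
The left side is antisymmetric in $u$ and has degree less than $k$ in each $u_i$. So it is $\prod_{i<j}(u_i-u_j)$ times a function of $y$. We find this function by setting $u=y$, where only $w=1$ contributes.

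The kernel $\Omega$ is the product of the kernels of the blocks and of the factors
\[
 \frac{1-\tau u_a/y_{a'}}{1-u_a/y_{a'}}
\]
with $a$ in an earlier block than $a'$. The product of the latter factors is symmetric in the $u$-variables of each block. By \eqref{eq.antisym} and the identity above, $\varepsilon_\alpha$ turns the kernel of a block of size $k$ into
\[
 \frac1{[k]_\tau!}\cdot\frac{\prod_{i<j}(\tau u_i-u_j)(y_i^{-1}-\tau y_j^{-1})}{\prod_{i,j}(1-u_i/y_j)} .
\]
We set $u=qy$ and multiply by the factors of $\Sym$ inside this block. The result is
\[
 q^{\binom k2}\,\frac{\prod_{i\ne j}(1-\tau y_j/y_i)}{\prod_{i,j}(1-qy_i/y_j)}\cdot
 \frac1{[k]_\tau!}\prod_{i<j}\frac{\tau y_i-y_j}{y_i-y_j}.
\]
The last product sums to $[k]_\tau!$ over $S_k$ by \cite[III (1.4)]{Mac}, and everything else is symmetric within blocks. The remaining sum over cosets is \eqref{eq.colorings}.
\end{proof}

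\subsection{From strings to columns}
From now on $0<t<1$, $\tau=t^{-1}$, and $n=r_1+\cdots+r_m$. An empty column affects none of $F_r$, $\VV$, and $e$, so we assume that all $r_j$ are positive. Put
\[
 C(z)=(1-\tau)^{-n}\prod_{v\in\VV}(1-\tau/v).
\]

\begin{proposition}\label{proposition.fusion}
For generic $z\in(\C^\times)^m$ we have
\begin{equation}\label{eq.fusion}
 \sum_\alpha\Theta(\varepsilon_\alpha)(y(z))\,X^\alpha=\frac{q^e\,C(z)}{\prod_{v\in\VV}(1-qv)}\,F_r(X;q,t,z).
\end{equation}
Consequently $C(z)F_r$ is a Laurent polynomial in $z$ and $q$, and \eqref{eq.fusion} holds whenever $C(z)\ne0$.
\end{proposition}

\begin{proof}
We substitute $y=y(z)$ in \eqref{eq.colorings}. A term vanishes if $y_a=\tau y_{a'}$ and $c(a)\le c(a')$ for some pair. So $c$ must increase strictly along each string. Its values on the $j$th string form a column $b_j$, and the surviving maps $c$ correspond to the elements $b\in B$ of weight $\alpha$. Note that $\sum_i\binom{\alpha_i}2=\sum_{j<l}|b_j\cap b_l|$.

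Let
\[
 g(u)=\frac{1-qu}{1-\tau/u}.
\]
Fix an index $a'$ and a string $j$. Put $i=c(a')$, $v=\xi_j/y_{a'}$, $p=|b_j\cap[i-1]|$, and $p'=|b_j\cap[i]|$. The factors in \eqref{eq.colorings} with $a$ in the $j$th string multiply to
\[
 \frac{\prod_{s=1}^{p}(1-q\tau^sv)}{\prod_{s=0}^{p'-1}(1-q\tau^sv)}\cdot
 \frac{\prod_{s=0}^{p'-1}(1-\tau^{1-s}/v)}{\prod_{s=0}^{p-1}(1-\tau^{-s}/v)}
 =\begin{cases}1/g(v)&\text{if }i\in b_j,\\ g(\tau^pv)/g(v)&\text{if }i\notin b_j.\end{cases}
\]
If $a'$ itself lies in the $j$th string, this must be divided by $1-\tau$, because of the condition $a\ne a'$. Thus the term indexed by $b$ is
\begin{equation}\label{eq.term}
 \frac{q^{\sum_{j<l}|b_j\cap b_l|}}{(1-\tau)^n}\ \prod_{j,l=1}^m\
 \frac{\prod_{i\in b_l\setminus b_j}g\bigl(\tau^{h(i)}\xi_j/\xi_l\bigr)}{\prod_{s=0}^{r_l-1}g\bigl(\tau^{-s}\xi_j/\xi_l\bigr)},
\end{equation}
where $h(i)$ is the level of the down step $i$ in the walk of $(b_j,b_l)$.

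Let $j<l$. An up step of level $h$ in the walk of $(b_j,b_l)$ is a down step of level $1-h$ in the walk of $(b_l,b_j)$. So a matched pair of level $h$ contributes
\[
 g(u)\,g(\tau/u)=q\,\varphi(u),\qquad u=\tau^{1-h}\xi_l/\xi_j=t^{\,h-1-(r_j-r_l)/2}z_j/z_l .
\]
By \eqref{eq.count}, the matched pairs and the power of $q$ in \eqref{eq.term} together give $q^e\omega(b)$.

For any ordered pair $(j,l)$, the unmatched down steps in the walk of $(b_j,b_l)$ cancel the factors with $0\le s<r_l-r_j$ in the denominator of \eqref{eq.term}. The arguments of the factors that remain are
\[
 t^{\,s+(r_j-r_l)/2}z_l/z_j,\qquad \max(0,r_l-r_j)\le s<r_l .
\]
These are exactly the elements of $\VV$, which proves \eqref{eq.fusion}.

The left side of \eqref{eq.fusion} is a power series in $q$ whose coefficients are Laurent polynomials in $z$. Since $F_r$ is a Laurent polynomial in $q$, the last statement follows.
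\end{proof}

\subsection{The conclusion}

\begin{proof}[Proof of Theorem~{\rm\ref{theorem.main}}]
Let $|z_j|=1$ for all $j$. Then $|v|\le1<\tau$ for $v\in\VV$. The elements of $\VV$ indexed by $(j,l)$ and $(l,j)$ are complex conjugates. Those with $j=l$ contribute $\prod_j[r_j]_\tau!$ to $C(z)$, once the factor $(1-\tau)^{-n}$ is included. Hence $C(z)>0$. By Proposition~\ref{proposition.fusion}, $F_r$ is regular at $z$ and \eqref{eq.fusion} holds there.

By Proposition~\ref{proposition.trace} and \eqref{eq.kostka}, the left side of \eqref{eq.fusion} is $\sum_\lambda k_\lambda(q)\,s_{\lambda'}(X)$. So the series \eqref{eq.series} equals $k_\lambda(q)/C(z)$, and it has nonnegative coefficients.

This series converges for $|q|<1$, because $Z_{\lambda r}$ is a Laurent polynomial in $q$ and $|v|\le1$. Its denominator is positive for $0<q<1$. Therefore $Z_{\lambda r}(\cdot,t,z)$ is either identically zero or strictly positive on $(0,1)$. At $q=t$, Lemma~\ref{lemma.symmetry} gives $F_r=e_{r_1}\cdots e_{r_m}$, so $Z_{\lambda r}=K_{\lambda r}$ there. This decides which case occurs. Finally, the symmetry $q\mapsto t/q$ extends the conclusion to $q\ge1$.
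\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{corollary.operators}}]
For $t<1$, combine Proposition~\ref{proposition.operators} with Theorem~\ref{theorem.main}, whose proof did not use the order of the $r_j$. For $t>1$, also use the second symmetry in Lemma~\ref{lemma.symmetry}.
\end{proof}

\section{The energy as a limit}\label{section.energy}

The limit of an individual weight $\omega(b)$ as $t\to0$ may depend on $z$, and it need not be $q^{-D(b)}$. We show that this dependence disappears from the sum.

\begin{proof}[Proof of Theorem~{\rm\ref{theorem.energy}}\eqref{i.lim}]
Fix $q>0$ and $\lambda$. Consider the open convex set
\[
 \Pi=\bigl\{a\in\R^m \bigm| |a_j-a_l|<1+|r_j-r_l|/2\ \text{ for all }j,l\bigr\}.
\]
It contains $0$ and $r/2$. If $|z_j|=t^{a_j}$ with $a\in\Pi$, then $C(z)\ne0$. So by Proposition~\ref{proposition.fusion}, $Z_{\lambda r}$ is holomorphic on the set of these $z$, and it has a Laurent expansion $\sum_{\gamma\in\Z^m}c_\gamma(t)z^\gamma$ there.

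Call $a\in\Pi$ generic if $a_j-a_l\notin\frac12\Z$ for all $j\ne l$. On the torus $|z_j|=t^{a_j}$ with $a$ generic, every argument of $\varphi$ in Definition~\ref{definition.weight} has modulus $t^\sigma$ with $\sigma\notin\Z$. As $t\to0$, the value of $\varphi$ then tends uniformly to $q$ if $-1<\sigma<0$, and to $1$ otherwise. Hence $Z_{\lambda r}$ stays bounded on this torus.

Choose finitely many generic points of $\Pi$ whose convex hull contains closed balls of some radius $\epsilon>0$ around $0$ and $r/2$. By Cauchy's estimate, there is a constant $L$ such that $|c_\gamma(t)|\,t^{a\cdot\gamma}\le L$ for all $\gamma$, all small $t$, and each of these points $a$. The same bound then holds on their convex hull. It follows that
\[
 |c_\gamma(t)|\,t^{a\cdot\gamma}\le L\,t^{\epsilon\|\gamma\|}\qquad\text{for }a\in\{0,r/2\}.
\]
So for these two values of $a$ and any fixed $\zeta\in(\C^\times)^m$, the difference $Z_{\lambda r}(q,t,t^a\zeta)-c_0(t)$ tends to $0$.

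First take $a=r/2$ and $\zeta_j=q^{-j}$. By part \eqref{i.mac} and \eqref{eq.PX}, we get $c_0(t)\to K_{\lambda r}(q)$. Then take $a=0$ and $\zeta=z$. We get $Z_{\lambda r}(q,t,z)\to K_{\lambda r}(q)$, and \eqref{eq.PX} completes the proof.
\end{proof}

\section{Open problems}\label{section.outlook}

\subsection{Haglund's conjecture}
By Theorem~\ref{theorem.energy}\eqref{i.mac}, Haglund's conjecture predicts that $Z_{\lambda r}\ge0$ at $z_j=q^{-j}t^{r_j/2}$ when $t=q^k$. The identity \eqref{eq.fusion} does not require $|z_j|=1$, but our proof of Lemma~\ref{lemma.unitary} does. For general $\mu$, the coordinates of $y(z)^{-1}$ at this point are not a permutation of those of $\overline{y(z)}$, even after rescaling $z$. A different source of positivity seems to be needed, and Example~\ref{example.hook} shows that it must use a relation between $q$ and $t$.

\subsection{Other types and other shapes}
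Macdonald operators attached to Weyl characters exist for every root system, so the positivity in Corollary~\ref{corollary.operators} can be asked in all types. Our proof uses the duality between $GL_m$, $GL_N$, and $S_n$, and we do not know a replacement for it. One can also ask for a version of Theorem~\ref{theorem.main} for the type $C$ columns of \cite{LS}, or for KR crystals of arbitrary rectangular shape.

\subsection{An energy operator}
Our results concern generating functions, and $Z_{\lambda r}$ arises as a trace. It would be interesting to realize it by a positive operator on the tensor product of KR modules, and to show that this operator tends, as $t\to0$, to the operator that multiplies each crystal basis element $b$ by $q^{-D(b)}$.

\end{document}
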